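\documentclass{article}
\usepackage{latexsym,amsmath}
\begin{document}
\title{Factorization of Tropical Polynomials in One Variable:\\
Reductions of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent 2020 Mathematics Subject Classification: Primary: 16Y60; Secondary: 68Q17, 11B13

\noindent Key words and phrases: tropical polynomial, Boolean polynomial,
sumset recognition, linear size reduction, exponential time algorithm

\begin{abstract}
We reduce 3-satisfiability with $m$ clauses to the factorization of a tropical
polynomial of degree $O(m\log m)$, whose coefficients take any two prescribed
values. The same bound holds for recognizing sumsets $A+A$. The earlier bounds
were of order $m^8$ and $m^4$. We prove that the exponent $1$ is optimal unless
P=NP, and that the logarithm is needed in any reduction which preserves the set
of satisfying assignments. Both problems can be solved in time
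$2^{n^{\alpha+o(1)}}$ in degree $n$ if and only if 3-satisfiability can be solved
in time $2^{m^{\alpha+o(1)}}$. Both have subexponential algorithms if the
exponential time hypothesis is false, as recently announced. For arbitrary
rational coefficients we factor in time $2^n$ times a polynomial, and show that
a subexponential algorithm would give one for subset sum. We also show that
finding a common factor of two tropical polynomials is NP-hard.
\end{abstract}

\section{Introduction}

In the tropical semiring the sum of two elements of ${\bf R}\cup\{\infty\}$ is
their minimum and the product is their ordinary sum. Formal polynomials over
this semiring multiply by $(\min,+)$ convolution. Those with coefficients $0$
and $\infty$, the Boolean polynomials, are finite sets of integers under
Minkowski sum. The question of how to factor tropical polynomials was raised by
D. Speyer and B. Sturmfels \cite{SS}. In one variable it has since appeared in
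work on digital signatures \cite{CGS} and on fast convolution \cite{Zhou}.

K.H. Kim and F.W. Roush \cite{KR} proved that factorization in one variable is
NP-complete for coefficients $0,1,2,3$. Their construction turns a formula with
$m$ clauses into a polynomial of degree of order $m^8$, and their passage to
Boolean polynomials raises the degree again. They also proposed an algorithm
whose time may be factorial in the degree. A. Abboud, N. Fischer, R. Safier and
N. Wallheimer \cite{AFSW}, answering a question of A. Granville, proved that it
is NP-complete to recognize the sets $A+A$, that is, the Boolean squares. Their
degree is $O(m^4)$, and they asked whether degree $n$ can be handled in time
$2^{O(n^{0.99})}$. Both constructions keep unwanted sums apart by means of sets
in which almost all sums of pairs are distinct, and such sets must be sparse.

The size of a reduction decides what it says about running time. Two recent
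manuscripts \cite{Cla}, \cite{OAI1} announce that 3-satisfiability can be solved
in subexponential time, so that the exponential time hypothesis is false; see
\cite{KPSXZ} for an account. They leave open the satisfiability hypothesis of
R. Stearns and H. Hunt \cite{SH}, \cite{MIT}, that time
$2^{O(m^{1-\epsilon})}$ is impossible for every $\epsilon>0$.

Here we obtain degree $O(m\log m)$, which is the order of the number of bits in
the formula itself. This holds for the class of polynomials in the theorem of
Kim and Roush (Theorem 7), for any two values of the coefficients (Theorem 8),
and for squares (Theorem 9). The main step is to describe a whole permutation
network by a bounded number of dense sets, using a property of binary digits to
exclude the unwanted sums. We then show that the bound is optimal (Proposition
10 and Theorem 12). In particular factoring with coefficients from a fixed finite set, and
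recognizing sumsets, can be done in time $2^{O(n^{1-\epsilon})}$ for some
$\epsilon>0$ if and only if the satisfiability hypothesis fails.

We pass to unbounded coefficients, where the logarithm disappears and subset sum
reduces to factorization with linear degree (Theorem 13). We answer the question
in \cite{KR} on common factors (Proposition 14). Finally we give a single
exponential algorithm for all tropical polynomials (Theorem 15), and show that
a subexponential algorithm for 3-satisfiability yields one for factoring with
coefficients from a fixed finite set and for recognizing sumsets (Theorem 17).
None of our proofs depends on \cite{Cla} or \cite{OAI1}.

\section{Level polynomials and Minkowski sum}

We write $\oplus$ for the coefficientwise minimum. If $g,h$ have coefficients
$a_i,b_j$, their product $gh$ has coefficients $c_k=\min_{i+j=k}(a_i+b_j)$.
Missing terms have coefficient $\infty$, and to delete a term is to make its
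coefficient $\infty$. The monomial $x^k$ has coefficient $0$, so that $x^0$ is
the identity, and $\lambda\otimes g$ is $g$ with $\lambda$ added to every
coefficient. Polynomials to be factored have finite constant term, and as
inputs to algorithms they have rational or infinite coefficients. A polynomial
is reducible if it is a product of two polynomials of positive degree.

We identify a finite set $S$ of nonnegative integers with the Boolean polynomial
$\bigoplus_{k\in S}x^k$. Then $A\oplus B$ is the union and $AB$ is the Minkowski
sum $A+B$. Intervals are intervals of integers. For any polynomials,
$g\subseteq f$ means $g\oplus f=f$, that is, each coefficient of $g$ is at least
the corresponding coefficient of $f$.

Given $M$, put $y=x^M$. Every polynomial is uniquely $g=\bigoplus_i g_iy^i$ with
$\deg g_i<M$. We call the $g_i$ its blocks. If all blocks of $g$ and $h$ have
degree less than $M/2$, there are no carries and
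$(gh)_k=\bigoplus_{i+j=k}g_ih_j$.

The slopes of a polynomial of degree $n$ are the $n$ slopes, one over each unit
interval, of the lower convex hull of the points $(k,c_k)$. Their sum is
$c_n-c_0$. The following standard fact on Newton polygons is Proposition 1
of \cite{KR}.

\medskip
Proposition 1. The slopes of $gh$, counted with multiplicity, are those of $g$
together with those of $h$.

\medskip
Definition. A polynomial is level if its coefficients are nonnegative and its
constant and leading coefficients are $0$.

\medskip
If $f=gh$ has least coefficient $0$, we can add a constant to $g$ and subtract
it from $h$ so that both have least coefficient $0$. We always do so.

\medskip
Lemma 2. Let $f=gh$ have least coefficient $0$ and greatest finite coefficient
$\mu$.

(a) If $f$ is level then $g,h$ are level, $g\subseteq f$, and
$x^{\deg h}g\subseteq f$.

(b) If the finite coefficients of $f$ are integers, then $g,h$ can be replaced
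by factors of the same degrees with coefficients in $\{0,1,\ldots,\mu,\infty\}$.

\medskip
Proof. (a) The two constant coefficients are nonnegative with sum $0$, and so
are the two leading coefficients. Hence $h$ contains $x^0$ and $x^{\deg h}$.

(b) As in \cite{KR}, round up in $g$ and down in $h$. The integer
$\lceil a\rceil+\lfloor b\rfloor$ differs from $a+b$ by less than $1$, so the
relations $a+b\ge c$ and $a+b=c$ with $c$ an integer are preserved. Then delete
all terms with coefficient above $\mu$, since they are never used to attain a
coefficient of $f$. $\Box$

\medskip
By (b), after clearing denominators, reducibility is in NP.

For $0<\tau\le\infty$ the truncation $f^{[\tau]}=f\oplus(\tau\otimes[0,\deg f])$
is obtained by lowering to $\tau$ every larger coefficient up to the degree of $f$.

\medskip
Lemma 3. (a) If $g,h$ are level then $g^{[\tau]}h^{[\tau]}=(gh)^{[\tau]}$.

(b) Let $f$ be level with greatest finite coefficient $\mu$, and let $\tau>2\mu$.
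If $f^{[\tau]}=gh$, then deleting from $g,h$ all terms with coefficient above
$\mu$ gives a factorization of $f$ with the same degrees.

\medskip
Proof. (a) Let $r,s$ be the degrees. The new terms in the product have degree at
most $r+s$ and coefficient at least $\tau$. They include $\tau\otimes[0,r]$ times
$x^0$, and $x^r$ times $\tau\otimes[0,s]$, which make up $\tau\otimes[0,r+s]$.

(b) A pair of terms attaining a finite coefficient of $f$ survives the deletion.
Any surviving pair has $\min(c_{i+j},\tau)\le a_i+b_j\le2\mu<\tau$, and so
$c_{i+j}\le a_i+b_j$. $\Box$

\medskip
Thus if $f$ is Boolean and $0<\tau\le\infty$, then $f^{[\tau]}$ is reducible, or
is a square, if and only if the same is true of $f$ with Boolean factors.

\section{NP-completeness in linear size}

We go through two intermediate problems. The first is implicit in the proof of
Kim and Roush.

\medskip
Definition. A splitting problem of size $d$ is given by sets $Z\subseteq[1,d]$
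and $L\subseteq H\subseteq[1,d]$. A solution is a pair of sets $A,B$ with
$$A\cup B=Z,\qquad L\subseteq A+B\subseteq H.$$

Definition. A rule of length $N$ is a triple $(U,V,D)$ with
$U,V\subseteq[0,N-1]$ and $D\subseteq[1-N,N-1]$, marked as a tie or a cut. A
coloring $\chi:[0,N-1]\to\{0,1\}$ obeys a tie if $\chi(u)=\chi(v)$ whenever
$u\in U$, $v\in V$, $v-u\in D$. It obeys a cut if for every $t\in D$ there are
$u\in U$, $v\in V$ with $v-u=t$ and $\chi(u)\ne\chi(v)$.

\medskip
Lemma 4. From $r$ rules of length $N$ we can construct in polynomial time a
splitting problem of size $10(r+1)^2N$ whose solutions are in one to one
correspondence with the colorings obeying all the rules.

\medskip
Proof. Let the rules be $(U_i,V_i,D_i)$, $1\le i\le r$. Put $U_0=V_0=[0,N-1]$,
$R=r+1$, $d=10R^2N$, and for $0\le i\le r$
$$p_i=2N(i+1),\qquad q_i=2NR(R+1+i).$$
Let $Z$ consist of the numbers $p_i-u$, $u\in U_i$, and $q_i+v$, $v\in V_i$.
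These are distinct and lie in $[1,d/2]$. We call them copies of $u$ and of $v$.

The numbers $p_i+q_j$ are distinct multiples of $2N$, from $2N(R^2+R+1)$ to
$2N(2R^2+R)$. Two copies of the first kind have sum at most $4NR$, and two of
the second kind have sum at least $2N(2R^2+2R)$. So for $|t|<N$ the only ways to
write $p_i+q_j+t$ as a sum of two elements of $Z$ are
\begin{equation}
(p_i-u)+(q_j+v),\qquad u\in U_i,\ v\in V_j,\ v-u=t.
\end{equation}
Let $L$ be the union of the sets $p_i+q_i+D_i$ over the cuts. Form $H$ by
removing from $[1,d]$ the sets $p_i+q_i+D_i$ for the ties, and the numbers
$p_0+q_j$ and $p_j+q_0$ for $0\le j\le r$.

Given a coloring which obeys the rules, let $A$ consist of all copies of numbers
of color $0$, and $B$ of all copies of numbers of color $1$. By (1) this is a
solution.

Conversely let $A,B$ be a solution. If $z,z'\in Z$ and $z+z'\notin H$, then
$z\in A$ implies in turn $z'\notin B$, $z'\in A$, $z\notin B$, and likewise with
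$A,B$ exchanged. So $z,z'$ are both in $A\setminus B$ or both in $B\setminus A$.
Apply this to the sums $p_0+q_j$ and $p_j+q_0$. It shows that the copies of any
one number are all in $A\setminus B$ or all in $B\setminus A$. Hence $A,B$ come
from a coloring, and by (1) it obeys the rules. $\Box$

\medskip
It remains to express a formula by a bounded number of short rules. To connect
the occurrences of each variable we use a permutation network, as is usual in
reductions of nearly linear size (see for instance \cite{PS}).

\medskip
Theorem (Bene\v{s} \cite{Ben}). Let $K=2^k$ and
$(b_1,\ldots,b_{2k-1})=(0,1,\ldots,k-1,\ldots,1,0)$. Every permutation $\pi$ of
$[0,K-1]$ is a composite $\sigma_{2k-1}\circ\cdots\circ\sigma_1$ of permutations
such that $\sigma_l$ changes no binary digit other than digit $b_l$. These can
be found in time polynomial in $K$.

\medskip
One rule for each stage of this network would give an unbounded number of
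rules. We shall put all the stages into the same rules. The next lemma ensures
that a difference meant for one stage has no effect at another. A similar
separation of directions occurs in constructions of large induced matchings
\cite{FLNRRS}.

The $b$-type of an integer $z$ is $\lfloor4\theta\rfloor$, where $\theta$ is the
fractional part of $z/2^{b+1}$. Digit $b$ of $z$ is $0$ for types $0,1$ and is
$1$ for types $2,3$.

\medskip
Lemma 5. If $z,z'$ have the same $b$-type and $z-z'=\pm(2^b-2^j)$ with $j\ge0$,
then $j=b$ and $z=z'$.

\medskip
Proof. The distance from $(z-z')/2^{b+1}$ to the nearest integer is less than
$1/4$. But $(2^b-2^j)/2^{b+1}$ lies between $1/4$ and $1/2$ if $j<b$, and is
congruent to $1/2$ modulo $1$ if $j>b$. $\Box$

\medskip
By a formula we mean an instance of 3-satisfiability, a conjunction of clauses
each having at most $3$ literals.

\medskip
Lemma 6. From a formula with $m$ clauses we can construct in polynomial time
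$8$ rules of length $O(m\log m)$ which are obeyed by some coloring if and only
if the formula is satisfiable.

\medskip
Proof. Let $K=2^k$ be the least power of $2$ with $K\ge6m+6$. We label some of
the numbers in $[0,K-1]$. The numbers $0,1,2$ are labeled false and $3,4,5$ are
labeled true. For $1\le c\le m$, literal number $i\in\{0,1,2\}$ of clause $c$ has
the place $6c+i$ if it is positive and $6c+3+i$ if it is negative, and this place
is labeled by its variable. Let $\pi$ be a permutation in which the numbers with
any one label form a cycle, and unlabeled numbers are fixed. Factor $\pi$ by
the theorem of Bene\v{s}.

Put $N=4kK$, and write $(l,z)$ for the number $2Kl+z<N$, where $0\le l\le2k-1$
and $0\le z<K$. We first give $6$ ties which together say exactly that
\begin{equation}
\chi(l-1,z)=\chi(l,\sigma_lz),\qquad \chi(2k-1,z)=\chi(0,z)
\end{equation}
for all $z$ and all $1\le l\le2k-1$.

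The second set of equations is the tie with $U=[0,K-1]$, $V=[0,N-1]$,
$D=\{2K(2k-1)\}$. The equations of the first set with $\sigma_lz=z$ are the tie
with $U=\{(l-1,z):\sigma_lz=z\}$, $V=[0,N-1]$, $D=\{2K\}$.

For each $q\in\{0,1,2,3\}$ let $I$ be the set of pairs $l,z$ such that
$\sigma_lz\ne z$ and $z$ has $b_l$-type $q$. Let $e=1$ if $q\le1$ and $e=-1$
otherwise, so that $\sigma_lz=z+e2^{b_l}$ on $I$. Take the tie
$$U=\{(l-1,z)\},\qquad V=\{(l,\sigma_lz)\},\qquad D=\{2K+e2^j:0\le j<k\},$$
where $l,z$ ranges over $I$. It imposes the equations (2) belonging to $I$. To
see that it imposes no others, suppose $(l',\sigma_{l'}z')-(l-1,z)=2K+e2^j$ for
two pairs in $I$. Then
$$2K(l'-l)=z+e2^j-\sigma_{l'}z'.$$
The right side is less than $2K$ in absolute value, so $l'=l$ and
$z-z'=e(2^{b_l}-2^j)$. By Lemma 5, $z=z'$.

A coloring of $[0,K-1]$ extends to a solution of (2) if and only if it is
invariant under $\pi$, that is, numbers with the same label have the same color.

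We add two cuts. The cut $(\{0\},\{3\},\{3\})$ says that true and false have
different colors. The colors of the variables then define a truth assignment,
and every assignment arises. In the last cut $U=[0,5]$, $V$ is the set of places
of literals, and $D=\{6,12,\ldots,6m\}$. It says that every clause has a positive
literal whose variable is not false, or a negative literal whose variable is
not true. $\Box$

\medskip
The polynomials in the next theorem are those called in \cite{KR} the equal
slope, equal degree concave case.

\medskip
Theorem 7. From a formula with $m$ clauses we can construct in polynomial time a
tropical polynomial of degree $2n=O(m\log m)$, with $c_0=c_n=c_{2n}=0$ and all
other coefficients in $\{1,2,3\}$, which is reducible if and only if the formula
is satisfiable.

\medskip
Proof. Lemmas 6 and 4 give a splitting problem $Z,L,H$ of size $d=O(m\log m)$.
Put $W=H\setminus L$, $M=4d+1$, $y=x^M$, $n=5M$. Let $f$ be the truncation at $3$ of
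$$y^0\oplus(1\otimes Z)y\oplus(2\otimes H)y^2\oplus y^5
\oplus(1\otimes Z)y^6\oplus(2\otimes W)y^7\oplus y^{10}.$$
If $A,B$ is a solution, let
$$P=y^0\oplus(1\otimes A)y\oplus(2\otimes W)y^2\oplus y^5$$
and define $Q$ in the same way from $B$. We have $A\oplus B=Z$ and
$AB\oplus W=H$, and blocks $3$ and $4$ of $PQ$ have coefficients at least $3$.
So $f=(PQ)^{[3]}$, which is reducible by Lemma 3(a).

Conversely let $f=PQ$ with factors of positive degree. By Lemma 2(a) they are
level and contained in $f$. Their degrees are therefore positions of zero
coefficients of $f$, so both equal $n$, and $y^5P,\,y^5Q\subseteq f$. Hence the
coefficients of $P$ and $Q$ in degrees strictly between $0$ and $n$ are at least
$1$ on $M+Z$, at least $2$ on $2M+W$, and at least $3$ elsewhere. Let $A$ be the
set of $z\in Z$ for which $P$ has coefficient $1$ in degree $M+z$, and define $B$
from $Q$. The coefficient $1$ of $f$ in degree $M+z$ can arise only as $1+0$ or
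$0+1$, so $A\cup B=Z$. For $a\in A$, $b\in B$ the coefficient of $f$ in degree
$2M+a+b$ is at most $2$, so $a+b\in H$. For $t\in L$, both factors have
coefficient at least $3$ in degree $2M+t$. The coefficient $2$ of $f$ there must
then arise as $1+1$, so $t\in A+B$. $\Box$

\section{Boolean polynomials and squares}

One value of the coefficients gives a trivial problem. Any two values already
give the full strength of Theorem 7.

\medskip
Theorem 8. Fix $\beta<\gamma$ in ${\bf Q}\cup\{\infty\}$. From a formula with $m$
clauses we can construct in polynomial time a polynomial of degree $O(m\log m)$,
with all coefficients in $\{\beta,\gamma\}$, which is a product of two factors of
equal degree if the formula is satisfiable, and is irreducible otherwise.

\medskip
Proof. By Lemma 3 it is enough to construct a Boolean polynomial $f$ and to
consider Boolean factors, since we can then take
$\beta\otimes f^{[\gamma-\beta]}$. With the notation of the last proof, let
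$$f=y^0\oplus Zy\oplus Hy^2\oplus ZWy^3\oplus W^2y^4\oplus y^5
\oplus Zy^6\oplus Wy^7\oplus y^{10}.$$
A solution $A,B$ of the splitting problem gives
$$f=(y^0\oplus Ay\oplus Wy^2\oplus y^5)(y^0\oplus By\oplus Wy^2\oplus y^5).$$

Conversely let $f=PQ$ with factors of positive degree. As $P,Q\subseteq f$, their
blocks have degree at most $2d<M/2$ and there are no carries. We have
$P_0=Q_0=\{0\}$. If $P_r,Q_s$ are the last nonempty blocks, then $r+s=10$ and
$P_r=Q_s=\{0\}$, so $r,s>0$ and $rM\in f$. None of $Z,H,W$ contains $0$, so the
only multiples of $M$ in $f$ are $0,5M,10M$. Therefore $r=s=5$. Blocks $1$, $2$
and $7$ now give
$$P_1\cup Q_1=Z,\qquad (P_1+Q_1)\cup P_2\cup Q_2=H,\qquad P_2\cup Q_2\subseteq W.$$
Hence $P_1,Q_1$ solves the splitting problem. $\Box$

\medskip
For squares we borrow two devices from \cite{AFSW}: intervals which hide
unwanted products, and an isolated last block which locates the other blocks.

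\medskip
Theorem 9. From a formula with $m$ clauses we can construct in polynomial time a
set $S$ of nonnegative integers with $\max S=O(m\log m)$, which has the form
$G+G$ if and only if the formula is satisfiable. The same holds for squares of
tropical polynomials, with any two prescribed values for the coefficients of $S$.

\medskip
Proof. Let $f$ be the Boolean polynomial of Theorem 8 and $2n$ its degree. Now
put $y=x^{4n+1}$ and $\Lambda=\{0,1,2,5,7,9,19\}$. Define $S$ by its blocks:
$S_8=f$, $S_k=[0,2n]$ for the other $k\in\Lambda+\Lambda$, and the rest are
empty. In $\Lambda$ the only representation of $8$ is $1+7$. Every other element
of $\Lambda+\Lambda$ has a representation with a summand outside $\{1,7\}$,
because $2=0+2$ and $14=5+9$.

If $f=PQ$ with both degrees $n$, let $G_1=P$, $G_7=Q$, and $G_i=[0,n]$ for the
other $i\in\Lambda$. Each of these blocks contains $0$ and $n$, so its sum with
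$[0,n]$ is $[0,2n]$. Thus $G^2=S$.

Conversely let $G^2=S$. Then $\min G=0$, so $G\subseteq S$ and there are no
carries. The last nonempty block is $G_{19}$. If $G_i$ is nonempty then
$19+i\in\Lambda+\Lambda$, and so $i\in\Lambda$, since the sums not using $19$ are
at most $18$. Therefore $f=G_1G_7$. Every block has degree at most $n$, because
$G_i^2\subseteq[0,2n]$. So $G_1,G_7$ both have degree $n$ and $f$ is reducible.
The last statement follows from Lemma 3. $\Box$

\section{Optimality of the degree}

If P=NP there are reductions of bounded degree. So a lower bound must either
assume a hypothesis or restrict the reductions. We give one of each kind.

\medskip
Definition. A reduction is faithful if any two formulas with the same variables
and the same number of clauses, which it sends to the same polynomial, have the
same satisfying assignments.

\medskip
Proposition 10. The reductions of Theorems 7, 8 and 9 can be made faithful. Any
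faithful reduction to polynomials with coefficients in a fixed finite set
$\Sigma$ has degree $\Omega(m\log m)$ in the worst case.

\medskip
Proof. Let the variables occurring in the formula be $w_1,\ldots,w_v$, so
$v\le3m$. Put the $v$ clauses $w_i\vee\neg w_i$ at the beginning. The polynomial
determines $Z,L,H$, and hence the colorings which obey the rules. The satisfying
assignments are read from these: $w_i$ is true when $\chi(6i)\ne\chi(0)$.

For the lower bound let $t=\lfloor m/2\rfloor$. For each permutation $\rho$ of
$[1,t]$ the equations $w_i=w_{t+\rho(i)}$ are expressed by $2t$ clauses, one of
which we repeat if $m$ is odd. These $t!$ formulas have different sets of
solutions. There are at most $(|\Sigma|+1)^{n+1}$ polynomials of degree at most
$n$, so $n=\Omega(\log t!)$. $\Box$

\medskip
For arbitrary reductions we go back from factorization to satisfiability.

\medskip
Definition. A sandwich problem of size $d$ is given by $U,L,H\subseteq[0,d]$, and
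asks for $A,B\subseteq U$ with $L\subseteq A+B\subseteq H$. In its symmetric form
we also require $A=B$.

\medskip
Lemma 11. For coefficients in a fixed finite set
$\Sigma\subseteq{\bf Q}\cup\{\infty\}$, reducibility in degree $n$ is a sandwich
problem of size $O(n)$. Recognition of Boolean squares is a symmetric sandwich
problem of size $n$. Either problem reduces in polynomial time to satisfiability
of a formula with $O(n\log^3n)$ clauses.

\medskip
Proof. Scale and translate so that the finite coefficients $c_k$ of $f$ are
integers with least value $0$. Their greatest value $\mu$ is bounded in terms of
$\Sigma$. Encode the term $u\otimes x^i$, $0\le u\le2\mu$, by the integer
$(2\mu+1)i+u$. Let $U$ consist of the terms with $i<n$ and $u\le\mu$, let $L$
consist of the terms of $f$, and let $H$ consist of the terms $u\otimes x^k$ with
$c_k\le u\le2\mu$. Multiplying two terms of $U$ adds their codes. So the
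polynomials formed from two subsets $A,B$ of $U$ have product $f$ exactly when
$L\subseteq A+B\subseteq H$. By Lemma 2(b) this expresses reducibility. For a
Boolean square take $U=L=H=f$.

For a sandwich problem of size $d$ let $X$ be the least power of $2$ exceeding
$d+1$. The digits in base $X$ of the ordinary product
$(\sum_{a\in A}X^a)(\sum_{b\in B}X^b)$ count the representations of each sum.
Integers with $s$ bits can be multiplied by circuits of size
$O(s\log s\log\log s)$, constructible in polynomial time \cite{ScSt}. So a
circuit of size $O(d\log^3d)$ checks a proposed solution, and each gate is
described by a bounded number of clauses. $\Box$

\medskip
Theorem 12. Fix a finite set $\Sigma\subseteq{\bf Q}\cup\{\infty\}$ with at least
two elements, and $0<\alpha\le1$. The following are equivalent.

(i) Satisfiability of formulas with $m$ clauses can be decided in time
$2^{m^{\alpha+o(1)}}$.

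(ii) Reducibility of polynomials of degree $n$ with coefficients in $\Sigma$ can
be decided in time $2^{n^{\alpha+o(1)}}$.

(iii) Whether a subset of $[0,n]$ has the form $A+A$ can be decided in time
$2^{n^{\alpha+o(1)}}$.

Moreover, unless P=NP, no polynomial time reduction from 3-satisfiability to
either problem has degree $O(m^{1-\epsilon})$ with $\epsilon>0$.

\medskip
Proof. In (iii) the least element must be even, and a translation makes it $0$.
The equivalences follow from Theorems 8 and 9 and Lemma 11, since each reduction
changes the size by at most a power of its logarithm. A reduction of degree
$O(m^{1-\epsilon})$ followed by Lemma 11 would replace every sufficiently large
formula, in polynomial time, by an equisatisfiable one with at most half as many
clauses. Renaming variables and repeating would decide satisfiability in
polynomial time. $\Box$

\medskip
So an algorithm of time $2^{O(n^{0.99})}$, as asked for in \cite{AFSW}, would
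refute the satisfiability hypothesis.

\section{Large coefficients and subset sum}

The subset sum problem asks whether some of $\nu$ given positive integers add up
to a given target. S. Gao and A. Lauder \cite{GL} expressed such a problem by the
edges of a polygon. In one variable a convex polynomial factors for every
division of its slopes, so we must surround it by terms which allow only the
equal divisions.

\medskip
Theorem 13. From a subset sum problem with $\nu$ numbers we can construct in
polynomial time a tropical polynomial of degree $O(\nu)$, with finite integer
coefficients, which is reducible if and only if the problem has a solution.

\medskip
Proof. Let the numbers have total $s$, and let the target be $t_0\in[0,s]$.
Append the number $|s-2t_0|$. The new list can be divided into two parts of equal
sum exactly when the problem has a solution. Let $N$ be the least even integer
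with $N\ge\nu+3$. Append zeros until there are $2N$ numbers, so that the parts
may be required to have $N$ members each. Replace each number $u$ by $2(u+s)$.
We obtain $w_1,\ldots,w_{2N}$ with total $2t$, where $t$ is even and
$w_i\le4s\le t/2$. The question is now whether $N$ of the $w_i$ have sum $t$.

Let
$$E=4\otimes\prod_{i=1}^{2N}\bigl(x^0\oplus(w_i\otimes x)\bigr),\qquad
F=1\otimes[0,N],$$
and let $C$ have coefficient $1$ in degrees less than $N/2$ and leading
coefficient $1+t/2$ in degree $N/2$. Then $C^2$ has degree $N$ and coefficients
$2,\ldots,2,\,2+t/2,\,2+t$. We claim that the question has a positive answer if
and only if
\begin{equation}
E=gh\quad\mbox{for some } g,h\subseteq C^2.
\end{equation}
Given $N$ numbers with sum $t$, let $g$ be the product of their linear factors
and $h$ the product of the others, each raised by $2$. All coefficients are at
least $2$, those in degree $N-1$ are at least $2+t-t/2$, and those in degree $N$
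equal $2+t$. So (3) holds. Conversely, $E$ has degree $2N$ and extreme
coefficients $4$ and $4+2t$. So (3) forces $g$ to have degree $N$ and extreme
coefficients $2$ and $2+t$. By Proposition 1 its slopes are $N$ of the $w_i$,
and their sum is $t$.

Now put $M=2N+1$, $y=x^M$, $\Gamma=\{0,1,3,7,8,10,14\}$, and
$$G=y^0\oplus\bigoplus_{i\in\Gamma}Fy^i\oplus Cy^{22}\oplus y^{38},\qquad
f=G^2\oplus Ey^{12}.$$
(The first six elements of $\Gamma$ are a translate of an example of T. Banakh
and A. Ravsky \cite{BRa}.) We have $12\notin\Gamma+\Gamma$, while
$i+6\in\Gamma+\Gamma$ for every $i\in\Gamma\cup\{22\}$, as shown by the sums
$$3+3,\quad 0+7,\quad 1+8,\quad 3+10,\quad 7+7,\quad 8+8,\quad 10+10,\quad 14+14.$$

Let $g\subseteq C^2$. For $i\in\Gamma\cup\{22\}$ the product $G_ig$ has degree at
most $2N$ and coefficients at least $2$, so it is contained in $F^2$. Also
$gy^{44}\subseteq(Cy^{22})^2$. Hence $Ggy^6\subseteq G^2$. So if (3) holds, then
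$$f=(G\oplus gy^6)(G\oplus hy^6).$$

Conversely let $f=PQ$ with factors of positive degree. The polynomial $f$ is
level, with zero coefficients only in degrees $0,38M,76M$. By Lemma 2(a) both
factors have degree $38M$ and $y^{38}P,\,y^{38}Q\subseteq f$. For $0\le i\le12$
the block $f_{38+i}$ is $G_i$ if $i\in\Gamma$, is $C^2$ if $i=6$, and is empty
otherwise. So for $i\le12$ the blocks $P_i,Q_i$ have degree at most $N$ and are
empty unless $i\in\Gamma\cup\{6\}$, and $P_6,Q_6\subseteq C^2$. The only
representation of $12$ in $\Gamma\cup\{6\}$ is $6+6$. Therefore
$P_6Q_6=f_{12}=E$, which is (3).

Finally Lemma 3 lets us replace the infinite coefficients of $f$ by a large
integer. $\Box$

\medskip
The usual reduction of 3-satisfiability to subset sum uses $O(m)$ numbers, so
with large coefficients degree $O(m)$ is enough. Theorem 13 also shows that
factoring in time $2^{o(n)}$ times a polynomial in the input length would solve
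subset sum in time $2^{o(\nu)}$ times a polynomial. The best bounds we know for
subset sum are $2^{c\nu}$ with $c$ slightly below $1/2$; see \cite{OAI2}.

\section{Common factors}

Kim and Roush ended with two problems. The first, on random Boolean polynomials,
was solved by Y. Shitov \cite{Shi}. The second asks whether a nontrivial common
factor of two polynomials can be found in polynomial time when one is known to
exist. The answer follows quickly from the hardness of factoring level
polynomials.

\medskip
Proposition 14. Unless P=NP, no polynomial time algorithm finds a common factor
of positive degree for every pair of tropical polynomials which has one. This is
so even if both are Boolean and one is $[0,n]$.

\medskip
Proof. Let $f$ be the Boolean polynomial of Theorem 8 and $n$ its degree. If $f$
is reducible it has a level factor $g$ of degree $r$ with $1\le r\le n/2$, and
the product of $g$ with $[0,n-r]$ is $[0,n]$. So $f$ and $[0,n]$ have a common
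factor. They have none of degree $n$, since they do not differ by a constant.
Thus for reducible $f$ the algorithm returns a proper factor of $f$.

For arbitrary $f$, run the algorithm for its allotted time and test whether the
output is a proper factor. This takes polynomial time: a polynomial with
coefficients $a_i$ and degree $r$ divides $f$ if and only if it does so with the
least admissible quotient $b_j=\max_i(c_{i+j}-a_i)$, $0\le j\le n-r$, the maximum
being over finite $a_i$. We would then decide satisfiability. $\Box$

\section{Algorithms for factoring}

Choosing in each degree a pair of terms which attains the minimum, as in
\cite{KR}, gives a factorial number of cases. We use instead the fact that the
inequalities $a_i+b_j\ge c_{i+j}$ define a dual transportation polyhedron. Its
vertices can be indexed by degree sequences of trees, an idea from the work of
M. Balinski and A. Russakoff \cite{BRu}.

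\medskip
Theorem 15. Let $f$ be any tropical polynomial of degree $n$ with rational or
infinite coefficients, and let $0<r<n$. We can find a factor of degree $r$, or
show that there is none, by solving $\binom nr$ linear programs of polynomial
size. Hence $f$ can be factored into irreducibles in time $2^n$ times a
polynomial in the input length.

\medskip
Proof. Let $s=n-r$. We may assume the least coefficient is $0$. Let $\mu$ be the
greatest finite coefficient, $\tau=2\mu+1$, and $c'_k=\min(c_k,\tau)$. Let $\Pi$
be the polyhedron of real vectors $(a_0,\ldots,a_r,b_0,\ldots,b_s)$ with
$$a_0=0,\qquad a_i+b_j\ge c'_{i+j}\quad\mbox{for all } i,j.$$
Call a pair $i,j$ tight if equality holds. Call a point good if for every $k$
with $c_k$ finite there is a tight pair with $i+j=k$.

A factorization with degrees $r,s$ gives a good point: make both least
coefficients $0$, replace $\infty$ by $\tau$, and then move a constant from one
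factor to the other so that $a_0=0$. Conversely a good point has
$\min a_i+\min b_j=0$. Move a constant so that both minima are $0$, and delete
the entries above $\mu$. As in Lemma 3(b) the result is a factorization of $f$,
with degrees $r,s$.

The polyhedron contains no line, so the smallest face containing a good point
has a vertex, and this vertex is good. Hence it is enough to list the vertices.

At a vertex the tight pairs form a connected graph on the $n+2$ unknowns.
Otherwise, in a component not containing $a_0$, we could add a small number of
either sign to the $a_i$ and subtract it from the $b_j$. Take a spanning tree $T$
of this graph and let $e_i+1$ be the degree of $a_i$ in $T$. The $e_i$ are
nonnegative integers with sum $s$. For an edge $ij$ of $T$, let $\lambda_{ij}>0$
be the proportion of the $r+1$ nodes $a_0,\ldots,a_r$ which remain joined to
$a_i$ when this edge is removed. Summing over the edges at one node,
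$$\sum_i\lambda_{ij}=1,\qquad \sum_j(1-\lambda_{ij})=\frac r{r+1}.$$
Therefore at every point of $\Pi$
$$\sum_i\Bigl(e_i+\frac1{r+1}\Bigr)a_i+\sum_jb_j
=\sum_{ij\in T}\lambda_{ij}(a_i+b_j)\ge\sum_{ij\in T}\lambda_{ij}c'_{i+j}.$$
Equality holds only when all edges of $T$ are tight, and with $a_0=0$ this
determines the point. So our vertex is the unique minimum on $\Pi$ of the linear
form on the left, which depends only on the $e_i$. There are $\binom nr$ choices
of the $e_i$. We minimize each form and test whether the result is good.

For the last statement try all $r$, and repeat on the factors found. Fewer than
$2n$ polynomials are treated, and by Lemma 2(b) their coefficients need not
grow. $\Box$

\medskip
By Theorems 13 and 15 the exponent for general coefficients is of order exactly
$n$, unless subset sum has a subexponential algorithm.

For coefficients from a fixed finite set we can transfer a subexponential
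algorithm from satisfiability. Lemma 11 is not enough for this, since its
formulas have a superlinear number of variables. We need the following theorem.

\medskip
Theorem (Green \cite{Gre}). For every $\eta>0$ there is $\theta>0$ with this
property. If $A,B,T$ are subsets of an abelian group of order $q$, and $a+b=t$
has at most $\theta q^2$ solutions in $A\times B\times T$, then we can remove at
most $\eta q$ elements from each set so that no solution remains.

\medskip
The next lemma is an integer analogue, with a much weaker bound, of a theorem of
J. Ellenberg \cite{Ell} for vector spaces over finite fields.

\medskip
Lemma 16. Let $\delta>0$ and let $d$ be sufficiently large. Any
$A,B\subseteq[0,d]$ have subsets $A_0,B_0$ of size at most $\delta d$ such that
$$A+B=(A_0+B)\cup(A+B_0).$$

Proof. Choose each element of $A$ independently with probability $d^{-1/4}$. A
sum with at least $\sqrt d$ representations has none using a chosen element with
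probability at most $\exp(-d^{1/4})$. There are at most $2d+1$ sums, so some set
$A_1\subseteq A$ of size $O(d^{3/4})$ has all such sums in $A_1+B$.

Let $T$ be the set of sums with fewer representations. The equation $a+b=t$ has
$O(d^{3/2})$ solutions in $A\times B\times T$, and the same solutions modulo
$2d+1$. By Green's theorem all are destroyed by removing sets $A_2,B_0,T_0$ of
size $o(d)$ from $A,B,T$. So $T\setminus T_0\subseteq(A_2+B)\cup(A+B_0)$. Let
$A_0$ consist of $A_1$, $A_2$, and the first summand in one representation of
each element of $T_0$. $\Box$

\medskip
Theorem 17. Suppose the exponential time hypothesis is false, that is, for every
$\epsilon>0$ 3-satisfiability in $v$ variables can be decided in time
$2^{\epsilon v}$ times a polynomial in the input length. Then for every
$\epsilon>0$ and every finite $\Sigma\subseteq{\bf Q}\cup\{\infty\}$, reducibility
of polynomials of degree $n$ with coefficients in $\Sigma$ can be decided in time
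$O(2^{\epsilon n})$. The same holds for deciding whether a subset of $[0,n]$ has
the form $A+A$.

\medskip
Proof. By the sparsification lemma \cite{IPZ}, the assumption for clauses of
length $3$ implies the same statement for clauses of any fixed length $k$. By
Lemma 11 it is enough to solve a sandwich problem $U,L,H$ of size $d$ in time
$O(2^{\epsilon d})$.

Choose $\delta$ so small that there are $O(2^{\epsilon d/4})$ pairs
$A_0,B_0\subseteq U$ of size at most $\delta d$. For each pair form the following
clauses, in at most $2d+2$ variables $X_u,Y_u$, $u\in U$, which stand for
$u\in A$ and $u\in B$. Take $X_a$ for $a\in A_0$ and $Y_b$ for $b\in B_0$. Take
$\neg X_u\vee\neg Y_v$ whenever $u+v\notin H$. For each $t\in L$ take
$$\bigvee_{a\in A_0,\ t-a\in U}Y_{t-a}\ \vee\bigvee_{b\in B_0,\ t-b\in U}X_{t-b}.$$
In the symmetric form identify $X_u$ with $Y_u$. An assignment satisfying these
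clauses solves the sandwich problem. By Lemma 16, for large $d$ every solution
satisfies the clauses for some pair.

At most $d+1$ clauses have length more than $2$. We shorten them by the method of
R. Schuler \cite{Sch}. While some clause has more than $k$ distinct variables,
select $k$ of them and branch: either replace the clause by the disjunction of
these $k$, or set all $k$ to false. The clauses are satisfiable if and only if
they are so in one of the branches. Along any path the first alternative occurs
at most $d+1$ times and the second at most $j=\lfloor(2d+2)/k\rfloor$ times. So
there are at most $\binom{d+1+j}{j}$ final cases, which is $O(2^{\epsilon d/4})$
for a large constant $k$. In each of them all clauses have length at most $k$,
and it can be decided in time $O(2^{\epsilon d/4})$. The total, including
polynomial factors, is $O(2^{\epsilon d})$. $\Box$

\section{Conclusion}

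Factorization in one variable is NP-complete under reductions of linear size in
bits, for every choice of two values of the coefficients, and so is the
recognition of sumsets. For coefficients from a fixed finite set the power of
$n$ in the exponent of the running time is the same as for 3-satisfiability, and
the announced results of \cite{Cla}, \cite{OAI1} make the time subexponential.
For general coefficients single exponential time is enough, and a subexponential
algorithm would give one for subset sum.

We have proved that the factor $\log m$ is necessary only for faithful
reductions. For arbitrary reductions Theorem 12 determines just the power of
$m$. Because it uses the removal theorem, the proof of Theorem 17 gives only a
very slowly growing saving in the exponent.

\medskip
Open problems:

1. Can Boolean polynomials of degree $n$ be factored in time
$2^{O(n/(\log n)^c)}$ for some $c>0$?

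2. Would a subexponential algorithm for subset sum give one for factoring
tropical polynomials with arbitrary coefficients?

\end{document}
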